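\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{theorem}%
\textbf{\thetheorem\ #1.}\ }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}
\newcommand{\Geo}{\mathcal G}
\newcommand{\Rules}{\mathit{Rules}}
\newcommand{\Min}{\mathit{Min}}
\newcommand{\ov}{\overline}

\title{Knuth--Bendix with infinitely many rules:\\ knowing when to stop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Epstein and Sanders gave a Knuth--Bendix procedure which converges when the
minimal short-lex rules of a group form a regular language, but which cannot
tell that it has converged. We give a procedure which converges exactly when
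\emph{some} confluent set of short-lex rules is regular. This hypothesis is
strictly weaker, which answers a question of theirs.

Our procedure stops, with a proof that its rules are confluent, whenever the
generating set has the falsification by fellow traveller property. For a group
hyperbolic relative to virtually abelian subgroups, it stops whenever it
converges, whatever the generating set.

Two results of independent interest lie behind this. The falsification by
fellow traveller property can be verified from a finite presentation. And a
group hyperbolic relative to virtually abelian subgroups has rational growth
with respect to every finite inverse-closed generating set. We do not settle
whether it is possible to stop in all cases of convergence.
\end{abstract}

\section*{Contents}

\noindent\textbf{1. Introduction.} The problem, the results and their sources.

\noindent\textbf{2. Regular sets of rules in context.} We fix notation and
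compare the hypotheses. Example~\ref{example} has a regular confluent set of
rules, although its minimal rules are not regular.

\noindent\textbf{3. Stopping by counting.} Confluence follows from a sharp
lower bound for the growth of the group. The next two sections supply such
bounds.

\noindent\textbf{4. Verifying the falsification property.} Three decidable
conditions force the falsification by fellow traveller property to hold
(Theorem~\ref{fftp}).

\noindent\textbf{5. Relatively hyperbolic groups.} We obtain the growth series
for an arbitrary generating set (Theorem~\ref{relhyp}).

\noindent\textbf{6. The procedure and its correctness.} The pieces are put
together in the main theorem, Theorem~\ref{main}.

\noindent\textbf{7. Miscellaneous details.} We return to the original
procedure, and say what remains open.

\section{Introduction}

The Knuth--Bendix process looks for a confluent set of rules for a finitely
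presented group. Even for $\Z^2$ the set it is looking for may be infinite.
Epstein and Sanders \cite{ES} showed how to run the process on infinite sets of
rules encoded by finite state automata; an earlier extension to regular sets of
relations is due to Hayashi \cite{Hayashi}. The main theorem of \cite{ES} says
that, if the set of minimal short-lex rules is regular, then their automaton is
eventually constant and yields that set.

That theorem has two limitations, both pointed out in \cite[Section~2]{ES}.
First, it concerns the minimal rules, and the authors ask whether these must be
regular when some confluent set of rules is. Second, it gives no way of
recognizing the right answer when it appears. Critical pair analysis does this
for a finite set of rules, and axiom-checking \cite{WPiG} does it for a
short-lex automatic structure.

We remove the first limitation, after showing that the answer to the question
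is no. We remove the second in each of the following cases, where $A$ is the
given generating set of the group $G$:
\begin{enumerate}
\item[(a)] $(G,A)$ has the falsification by fellow traveller property (FFTP);
\item[(b)] $G$ is hyperbolic relative to virtually abelian subgroups, and $A$
is arbitrary;
\item[(c)] $G$ has an automatic structure consisting of geodesic words over $A$;
\item[(d)] there is a finite confluent set of short-lex rules for some ordering
of $A$, not necessarily the given one.
\end{enumerate}
The procedure is given only the presentation and the ordering. It is not told
which case applies.

Cases (c) and (d) are easy, and include the two known tests. The work is in (a)
and (b). The FFTP, introduced by Neumann and Shapiro \cite{NS}, holds for
suitable generators of Coxeter groups, Garside groups and Artin groups of large
type, among others (see \cite{AC}). It is known to give regular rewriting
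systems \cite{DeClerk,AL}, but it is not known to imply automaticity, so
axiom-checking cannot be relied on to verify it. Our verification builds the
Cayley graph one sphere at a time, in the spirit of Cannon \cite{Cannon}. Its
key geometric step is adapted from Elder's proof that the FFTP implies type
$F_3$ \cite{Elder}.

Case (b) includes the fundamental groups of finite volume hyperbolic manifolds,
which are the examples that \cite{ES} proposes to study. Growth is known to be
rational for all generating sets of hyperbolic groups \cite{Cannon} and of
virtually abelian groups \cite{Benson}. For the groups in (b) it is known for
specially chosen generating sets \cite{NS,AC}. We pass from the generating sets
of Antol\'in and Ciobanu \cite{AC} to arbitrary ones by combining the methods of
Cannon and Benson. We know of no earlier proof of Theorem~\ref{fftp} or of
Theorem~\ref{relhyp}.

\section{Regular sets of rules in context}

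\para{Notation}
Throughout, $G$ is given by finitely many relators over a finite ordered
alphabet $A$, which has an involution $a\mapsto a^{-1}$ representing inversion.
For a word $u$ we write $\ov u$ for its value in $G$, $|u|$ for its length,
$u^{-1}$ for its formal inverse, $u_t$ for its $t$-th letter and $u(t)$ for its
prefix of length $t$. If $t>|u|$, then $u_t$ is the empty word $\eps$ and
$u(t)=u$. The word metric is $d$, and $|g|=d(1,g)$ for $g\in G$. The
\emph{normal form} of $g$ is the least word representing it in the short-lex
order $<$.

A \emph{rule} is a pair $(u,v)$ with $u>v$ and $\ov u=\ov v$. A set $R$ of rules
is \emph{regular} if a two-variable automaton accepts the corresponding padded
pairs. A word is \emph{$R$-irreducible} if it contains no left-hand side of $R$.
Normal forms are always irreducible, and we call $R$ \emph{complete} if there
are no other irreducible words. Equivalently, $R$ is confluent and presents $G$
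\cite[Section~2]{ES}. A rule $(u,v)$ is \emph{minimal} if $v$ and all proper
subwords of $u$ are normal forms. These are the $U$-minimal rules of \cite{ES},
and they form a complete set.

We use freely the effective closure of regular sets under Boolean operations
and projection \cite[Chapter~1]{WPiG}. We also use the fact that the pairs of
words which are equal in $G$ can be enumerated.

\para{Fellow travellers}
Words $u$ and $v$ are \emph{$k$-close} if $\ov u=\ov v$ and
$d(\ov{u(t)},\ov{v(t)})\le k$ for all $t$. Let $U_k$ be the set of all rules
with $k$-close sides. It is regular, being recognized by keeping track of
$\ov{u(t)}^{\,-1}\ov{v(t)}$, and its automaton can be constructed if we can
solve the word problem. The pair $(G,A)$ has the \emph{FFTP with constant $k$}
if every non-geodesic word is $k$-close to a shorter word. (The synchronous and
asynchronous definitions give the same property \cite{Elder}.)

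\begin{lemma}\label{bounded}
Every regular set of rules lies in some $U_k$. Hence there is a regular complete
set of rules if and only if some $U_k$ is complete.
\end{lemma}
\begin{proof}
For each state of a trim automaton accepting the set, fix a pair $(y,y')$
leading from it to a final state. If an accepted pair $(u,v)$ is in that state
at time $t$, then $u(t)y$ and $v(t)y'$ are equal in $G$, with padding ignored.
So $d(\ov{u(t)},\ov{v(t)})\le|y|+|y'|$. Adding rules to a complete set leaves it
complete.
\end{proof}

Completeness of some $U_k$ is the synchronous form of the short-lex FFTP of
Asencio-Mart\'in and L\'opez-Larios \cite{AL}. The next lemma is theirs; we
include the proof to fix the constant.

\begin{lemma}\label{sl}
If $(G,A)$ has the FFTP with constant $k$, then every word $w$ which is not a
normal form is $(2k+2)$-close to a smaller word. So $U_{2k+2}$ is complete.
\end{lemma}
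\begin{proof}
We may assume that $w$ is geodesic. Write $w=xby$, where the normal form of
$\ov w$ is $xay'$ and $a<b$ are letters. The word $a^{-1}by$ represents
$\ov{y'}$ and is two letters longer than a geodesic. Shortening it at most
twice, we find that it is $2k$-close to a geodesic $y''$. Then $xay''<w$, and
these two words are $(2k+2)$-close.
\end{proof}

\para{An example}\label{example}
Let
\[G=\langle x,y,s\mid xy=yx,\ sxs^{-1}=y,\ sys^{-1}=x\rangle,\]
and write $X,Y,S$ for the inverse letters. The map $x^ay^bs^c\mapsto(a,b,c)$
identifies the Cayley graph with the cubic lattice. The edges labelled $x$ and
$y$ exchange directions at odd heights. A non-geodesic path has two opposite
steps with no parallel step between them, and deleting both gives a $2$-close
path. So the FFTP holds, and there is a regular complete set of rules for every
ordering.

Take the ordering $s<x<X<y<Y<S$. The normal forms are the words $s^cx^ay^b$ and
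$x^ay^bS^c$, with $c\ge0$ and $a,b\in\Z$. Therefore
\[(sx^ny^nS,\ x^ny^n)\]
is a minimal rule for each $n\ge1$. After $n+1$ letters its two sides are at
$(0,n,1)$ and $(n,1,0)$, a distance $2n$ apart. By Lemma~\ref{bounded} the
minimal rules are not regular. This answers the Question in
\cite[Section~2]{ES}. Moreover the procedure of \cite{ES} never stabilizes on
this input. Indeed, each minimal rule is eventually accepted by its automata
(by the corollary preceding their main theorem), and no single automaton for
valid equations accepts them all.

Now take the ordering $s<S<x<y<X<Y$. A normal form is a power of $s$ followed by
a normal form for $\Z^2$. Apart from finitely many rules, the minimal rules are
those of $\Z^2$, which for this ordering form an infinite regular set
\cite[Sections~2 and~3]{ES}. The normal forms $x^ny^n$ and $sx^ny^n$ represent
adjacent elements but move a distance $2n$ apart, so $(G,A)$ is not short-lex
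automatic. Here the procedure of \cite{ES} converges, and neither of the known
tests applies to its output.

\section{Stopping by counting}

Let $\beta(n)$ be the number of $g\in G$ with $|g|\le n$. We call a power series
$\sum f_nz^n$ a \emph{minorant} if $f_0+\dots+f_n\le\beta(n)$ for all $n$. The
growth series $\sum_g z^{|g|}$ is a minorant. More generally, suppose that $N$
is a set of words, over any generating set, which represent distinct elements,
and that $h(w)\ge|\ov w|$ for $w\in N$. Then $\sum_{w\in N}z^{h(w)}$ is a
minorant. The following observation is folklore.

\begin{lemma}\label{count}
Let $R$ be a set of rules, and let $F_R=\sum z^{|w|}$, summed over the
$R$-irreducible words $w$. If $R$ is complete, then $F_R$ is the growth series.
If $F_R$ is a minorant, then $R$ is complete.
\end{lemma}
\begin{proof}
There are $\beta(n)$ normal forms of length at most $n$, and all of them are
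irreducible.
\end{proof}

If $R$ is regular, then $F_R$ is a rational function which we can compute. So we
look for ways to enumerate rational minorants, in the hope that the growth
series will be among them.

\para{Two easy sources of minorants}\label{easy}
The automatic structures with uniqueness on $G$, over all finite generating
sets, can be enumerated from the presentation \cite[Chapter~5]{WPiG}. For each
one whose language $N$ lies in $A^*$, we list $\sum_{w\in N}z^{|w|}$. Every
automatic structure contains one with uniqueness \cite[Theorem~2.5.1]{WPiG}, so
in case (c) the growth series is listed.

We can also enumerate, for each ordering of $A$, the finite sets of rules which
pass critical pair analysis and reduce every relator and every $aa^{-1}$ to
$\eps$. Such a set is complete for its ordering, and we list its series $F_R$.
In case (d) the growth series is listed.

\section{Verifying the falsification property}

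We cannot yet solve the word problem, so we work with equations which have been
proved, not knowing whether others hold.

\para{Tables}
Let $k\ge1$ be at least the length of each relator, and put
\[K=2(k+1)^2,\qquad M=K+k+2,\qquad J=4M(k+1).\]
A \emph{table} is an equivalence relation $\approx$ on the words of length at
most $4J$ such that
\begin{itemize}
\item $u\approx v$ implies $\ov u=\ov v$;
\item $u\approx v$ implies $xuy\approx xvy$, if both have length at most $4J$;
\item $aa^{-1}\approx\eps$ for each $a\in A$, and $r\approx\eps$ for each
relator $r$.
\end{itemize}
Tables can be enumerated. Equality in $G$ gives a table, which we call the
\emph{true} one. All our calculations in a table involve words of length at most
$3J+1$.

\para{Ladders}\label{ladders}
Fix a table, and let $j\le J$. A \emph{$j$-ladder} from $u$ to $v$ is an
eventually constant sequence of words $\rho_0=\eps,\rho_1,\rho_2,\dots$, its
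\emph{rungs}, each of length at most $j$, with
\[\rho_{t-1}v_t\approx u_t\rho_t\qquad(t\ge1).\]
The ladder \emph{ends in} the eventual value of $\rho_t$. We say that $u$ and
$v$ are \emph{$j$-linked} if there is such a ladder ending in a word
$\approx\eps$. In that case we may and do take $\rho_t=\eps$ for
$t\ge\max(|u|,|v|)$. So being $j$-linked is a regular relation. It implies being
$j$-close, and for the true table the two notions agree. The following facts
are immediate.
\begin{itemize}
\item Inverting the rungs gives a $j$-ladder from $v$ to $u$.
\item Multiplying corresponding rungs of a $j$-ladder from $u$ to $v$ and a
$j'$-ladder from $v$ to $w$ gives a $(j+j')$-ladder from $u$ to $w$, if
$j+j'\le J$.
\item There is a $1$-ladder from $u$ to $ua$ ending in $a$.
\item If $u,v$ are $j$-linked and $|u|=|v|$, then $ua,va$ are $j$-linked.
\item $\rho_tv_{t+1}\cdots v_{t'}\approx u_{t+1}\cdots u_{t'}\rho_{t'}$ for
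$0\le t'-t\le2M$. In particular, linked words of length at most $2M$ are related
by $\approx$.
\end{itemize}

\para{Three conditions}
Let $\Geo$ be the set of words which have no prefix $k$-linked to a shorter
word. It is regular and prefix-closed, and it contains all geodesics. We call
the table \emph{good} if the following hold for all $a\in A$.
\begin{enumerate}
\item[(C1)] If $u,v\in\Geo$ are $J$-linked, then $|u|=|v|$, and $ua\in\Geo$ if
and only if $va\in\Geo$.
\item[(C2)] If $u\in\Geo$ and $ua\notin\Geo$, then $ua$ is $k$-linked to a word
of $\Geo$ of length $|u|$ or $|u|-1$.
\item[(C3)] If $y\approx y'$ and $|y'|\le|y|\le2M$, then $y$ and $y'$ are joined
by a chain of words of length at most $|y|$, each $k$-linked to the next.
\end{enumerate}
Goodness is decidable, since (C1) and (C2) are statements about regular
relations, and (C3) is finite. Our aim is to show that, for a good table, $\Geo$
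contains only geodesics. We fix a good table until this has been done.

\para{Following a word}\label{follow}
For $u\in\Geo$ and $a\in A$, put $u*a=ua$ if this lies in $\Geo$. Otherwise let
$u*a$ be the least word provided by (C2). Define $u*y$ for a word $y$ one letter
at a time. Each letter changes the length by at most one. There is a
$(k+1)$-ladder from $u$ to $u*a$ ending in $a$. Composing such ladders, we
obtain:
\begin{equation}\label{link}
\parbox{0.82\textwidth}{if $y\approx y'$ and $|y|+|y'|\le4M$, then $u*y$ and
$u*y'$ are $(k+1)(|y|+|y'|)$-linked, and so have the same length by (C1).}
\end{equation}

Let $\sim$ be the equivalence relation on $\Geo$ generated by being
$(k+2)$-linked. It preserves length. We write $P(n,j)$ for the statement
\begin{quote}
if $u,v\in\Geo$ are $j$-linked and have length at most $n$, then $u\sim v$.
\end{quote}
We shall prove $P(n,K)$ for all $n$. Passing from $n-1$ to $n$ costs us a little
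in the constant (Lemma~\ref{peel}), and the point is that the loss can be
recovered (Lemma~\ref{recover}).

\begin{lemma}\label{peel}
For $n\ge1$, $P(n-1,M)$ implies $P(n,K)$.
\end{lemma}
\begin{proof}
Let $p,q\in\Geo$ be $K$-linked, of length $n$. Write $q=q'b$ with $b\in A$, and
put $w=p*b^{-1}$. Composing ladders from $q'$ to $q$ to $p$ to $w$ gives an
$M$-ladder ending in $bb^{-1}$. By (C1) and $P(n-1,M)$, we have $q'\sim w$.
Append $b$ to each word of a $(k+2)$-linked chain in $\Geo$ from $q'$ to $w$. By
(C1) the new words lie in $\Geo$, so $q\sim wb$. Finally, the ladders from $p$
to $w$ to $wb$ show that $p$ and $wb$ are $(k+2)$-linked.
\end{proof}

\begin{lemma}\label{small}
Assume $P(n,K)$, and let $u\in\Geo$.
\begin{enumerate}
\item[\rm(i)] If $u\sim u'$ and $|u*a|\le n$, then $u*a\sim u'*a$.
\item[\rm(ii)] If $y\approx y'$, $|y|+|y'|\le2k+2$ and $|u*y|\le n$, then
$u*y\sim u*y'$.
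\end{enumerate}
\end{lemma}
\begin{proof}
Applying $*a$ to a $(k+2)$-linked chain from $u$ to $u'$ gives a $(3k+4)$-linked
chain in $\Geo$. Its words all have the same length, by (C1), and $3k+4\le K$.
This proves (i). Part (ii) follows from \eqref{link}.
\end{proof}

The next lemma rests on the observation, used by Elder \cite{Elder}, that a
short enough path between two points deep inside a ball cannot leave the ball.

\begin{lemma}\label{ellipse}
Assume $P(n,K)$. Let $u\in\Geo$, and let $y\approx y'$ have length at most
$m\le2M$. If
\[|u|+|u*y|+m\le2n,\]
then $u*y\sim u*y'$.
\end{lemma}
\begin{proof}
Join $y$ to $y'$ by a chain as in (C3). Each word $v$ of the chain satisfies
$v\approx y$, so $|u*v|=|u*y|$ by \eqref{link}. Hence, for $0\le t\le|v|$,
\[|u*v(t)|\le\min\bigl(|u|+t,\ |u*y|+m-t\bigr)\le n.\]
Let $v,v'$ be consecutive words of the chain, with a $k$-ladder $(\rho_t)$ from
$v$ to $v'$. We claim that $u*v(t)\rho_t\sim u*v'(t)$ for all $t$. This is clear
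for $t=0$. If it holds for $t-1$, then Lemma~\ref{small}(i) gives
\[u*v(t-1)\rho_{t-1}v'_t\sim u*v'(t),\]
and these words have length at most $n$. Since $\rho_{t-1}v'_t\approx
v_t\rho_t$, Lemma~\ref{small}(ii), applied at $u*v(t-1)$, gives the claim for
$t$. For large $t$ the claim says that $u*v\sim u*v'$.
\end{proof}

\begin{lemma}\label{recover}
$P(n,K)$ implies $P(n,M)$.
\end{lemma}
\begin{proof}
Let $p,q\in\Geo$ be $M$-linked, with rungs $\rho_t$. Since $P(n,K)$ implies
$P(n',K)$ for $n'\le n$, we may assume that $|p|=|q|=n$. Put
$\tau=\max(n-M,0)$.

First we show that $p(t)*\rho_t\sim q(t)$ for $0\le t\le\tau$. This is clear for
$t=0$. If it holds for $t-1$, then $p(t-1)*\rho_{t-1}q_t\sim q(t)$ by
Lemma~\ref{small}(i). Apply Lemma~\ref{ellipse} at $p(t-1)$ to the words
$\rho_{t-1}q_t\approx p_t\rho_t$. Its hypothesis holds because
$(t-1)+t+(M+1)\le2n$, and it gives the statement for $t$.

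Next write $p=p(\tau)y$ and $q=q(\tau)y'$. Then $\rho_\tau y'\approx y$, so
$\rho_\tau\approx yy'^{-1}$. Both of these words have length at most
$2(n-\tau)$, because either $\tau=0$ or $n-\tau=M$. Also $p(\tau)$ and
$p(\tau)*\rho_\tau$ both have length $\tau$. So Lemma~\ref{ellipse} applies at
$p(\tau)$, and
\[p*y'^{-1}=p(\tau)*yy'^{-1}\sim p(\tau)*\rho_\tau\sim q(\tau).\]

Finally we climb back up. Put $w_n=p$, and $w_{t-1}=w_t*q_t^{-1}$ for
$n\ge t>\tau$. We have just seen that $w_\tau\sim q(\tau)$. Thus $|w_\tau|=\tau$,
which forces $|w_t|=t$ for each $t$. If $w_{t-1}\sim q(t-1)$, then the two parts
of Lemma~\ref{small} give
\[w_t\sim w_t*q_t^{-1}q_t=w_{t-1}*q_t\sim q(t).\]
By induction $p=w_n\sim q$.
\end{proof}

\begin{proposition}\label{sound}
For a good table, $\Geo$ is the set of geodesic words.
\end{proposition}
\begin{proof}
$P(0,M)$ is trivial, so $P(n,K)$ holds for all $n$ by Lemmas~\ref{peel} and
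\ref{recover}. By Lemma~\ref{small}(i), $*$ induces an action of $A^*$ on
$\Geo/{\sim}$. By Lemma~\ref{small}(ii), the relators and the words $aa^{-1}$
act trivially, so this is an action of $G$. If $u\in\Geo$ and $\ov v=\ov u$,
then $u=\eps*u\sim\eps*v$. Hence $|u|=|\eps*v|\le|v|$.
\end{proof}

\begin{theorem}\label{fftp}
There is an algorithm which takes a finite presentation and halts if and only if
$(G,A)$ has the FFTP. When it halts, it outputs a constant for the FFTP, an
automaton accepting the geodesics, and the growth series.
\end{theorem}
\begin{proof}
Enumerate the integers $k$ and their tables until a good table is found.

Suppose that the FFTP holds with constant $k_0$. Take the true table for any
admissible $k\ge2k_0+2$. Then $\Geo$ is the set of geodesics, so (C1) holds.
Shortening $ua$ at most twice gives (C2). Reducing $y$ and $y'$ to their common
normal form by Lemma~\ref{sl} gives (C3). So the search ends.

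Conversely, suppose that a good table is found. By Proposition~\ref{sound}, a
non-geodesic word has a prefix $ua\notin\Geo$ with $u\in\Geo$. Replacing this
prefix by $u*a$ gives the FFTP with constant $k'=\max(k,2)$. We can now solve
the word problem, since $\ov w=1$ if and only if $\eps*w=\eps$. So we can
construct $U_{2k'+2}$. It is complete by Lemma~\ref{sl}, and gives the growth
series by Lemma~\ref{count}.
\end{proof}

\section{Relatively hyperbolic groups}

Here we bound the $A$-length of a word in an automatic structure by a finite
state calculation, which reads a whole peripheral subword at each step. The
bound is valid in any group. Relative hyperbolicity is needed only to show that
it can be made exact.

\para{Presburger sets}\label{presburger}
Let $P$ be a finitely generated virtually abelian group, with a normal subgroup
$\Z^e$ of finite index and a transversal $T$. Identifying $P$ with the set
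$\Z^e\times T$, we may speak of subsets of $P$ or of $P\times\Z$ definable in
Presburger arithmetic, a decidable theory. We need two standard facts
(compare \cite{Benson,CE}).

First, if the edges of a finite graph are labelled in $P\times\Z$, then the set
of products along paths between two given vertices is effectively definable. To
see this, record the current element of $T$ in the vertex. The labels then lie
in $\Z^e\times\Z$, and Parikh's theorem applies \cite{Parikh,GS}.

Second, let $S\subset P\times\Z$ be definable, and suppose that for each $n$
only finitely many $(p,j)\in S$ have $j\le n$. Then $\sum_{(p,j)\in S}z^j$ is a
computable rational function. Indeed, in each coset $S$ is a finite disjoint
union of translates of free commutative monoids \cite{EiSch}, and such a
decomposition can be found by search. Each piece contributes a term
$z^{j_0}/\prod_i(1-z^{j_i})$, with $j_i>0$ in the product.

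\para{The data}\label{data}
Suppose we are given:
\begin{itemize}
\item a finite set $X$ of monoid generators of $G$, and an automatic structure
with uniqueness, with language $N\subset X^*$;
\item subsets $X_1,\dots,X_m$ of $X$, and for each $i$ a virtually abelian group
$P_i$ generated as a monoid by $X_i$, such that $X_i\to G$ extends to a
homomorphism $P_i\to G$;
\item integers $r\ge\max_{x\in X}|\ov x|$ and $r'\ge1$.
\end{itemize}
Such data can be enumerated from the presentation, and the automatic structure
solves the word problem. Lengths $|g|$ and the metric $d$ always refer to $A$.
Let $B$ be the ball of radius $r$ about $1$.

A \emph{syllable} is a non-empty word over some $X_i$, or a single letter lying
in no $X_i$. For a syllable $s$ put $I(s)=\{i:s\in X_i^*\}$. Taking the longest
possible syllable each time factorizes a word as $s_1\cdots s_n$. This is the
unique factorization into syllables in which the first letter of $s_{j+1}$ lies
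in no $X_i$ with $i\in I(s_j)$.

For each $i$, form a finite graph with vertex set $B$. It has an edge from $b$
to $b'$ with label $p$ and cost $|a|$ whenever $b\ov a=pb'$ in $G$. Here
$a\in A\cup\{\eps\}$, and $p\in P_i$ is a product of at most $r'$ letters of
$X_i$. Let $s$ be a syllable and $b,b'\in B$. If $I(s)$ is empty, put
$c(b,s,b')=|b^{-1}\ov sb'|$. Otherwise take $i=\min I(s)$, and let $c(b,s,b')$
be the least cost of a path from $b$ to $b'$ whose labels multiply to the value
of $s$ in $P_i$.

Each $b\in B$ is joined to $1$ in both directions by trivially labelled paths of
cost $|b|$. For $x\in X_i$ there is an edge from $\ov x$ to $1$ with label $x$.
So $c$ is finite, and
\[c(b,s,b')\ge|b^{-1}\ov sb'|,\qquad |c(b,s,b')-c(b,s,1)|\le r.\]
Define functions $f_w:B\to\Z$, one syllable at a time, by
\[f_\eps(b)=|b|,\qquad f_{ws}(b')=\min_{b\in B}\bigl(f_w(b)+c(b,s,b')\bigr).\]
By induction $f_w(b)\ge|\ov wb|$ and $|f_w(b)-f_w(1)|\le r$. Put $h(w)=f_w(1)$.

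\begin{lemma}\label{rational}
The series $\sum_{w\in N}z^{h(w)}$ is a minorant. It is a rational function,
computable from the data.
\end{lemma}
\begin{proof}
It is a minorant because $h(w)\ge|\ov w|$ and $N$ has uniqueness.

Fix a deterministic automaton for $N$. Define the \emph{state} of a word $w$ to
be $(q,I,D)$, where $q$ is the state reached in this automaton, $I=I(s)$ for the
last syllable $s$ of $w$ (with $I$ empty if $w=\eps$), and $D=f_w-f_w(1)$. There
are finitely many states. The state determines which syllables $s$ may come
next. Together with $s$, it determines the next state and the increase
\[j(s)=\min_b\bigl(D(b)+c(b,s,1)\bigr)\ge|\ov s|-2r\]
in $h$.

Consider the syllables leading from $\sigma=(q,I,D)$ to $\sigma'=(q',I',D')$. If
$I'$ is empty, they are single letters. Otherwise put $i=\min I'$. The
conditions imposed by $q,I,q',I'$ define a regular language over $X_i$, whose
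image in $P_i$ is definable by \ref{presburger}. Each $c(b,s,b')$ is a definable
function of the value $p$ of $s$ in $P_i$, by the same fact. Hence the set of
pairs $(p,j(s))$ for these syllables is effectively definable.

In particular we can find and discard the states which occur in the reading of
no word of $N$. Two different syllables leading from $\sigma$ to $\sigma'$ can
now be completed to words of $N$ by the same prefix and suffix. By uniqueness
they have different values in $G$, and so in $P_i$. Only finitely many of them
have $j(s)\le n$, by the inequality above. So the sum of $z^{j(s)}$ over these
syllables is a computable rational Laurent series $H_{\sigma\sigma'}$.

The series we want is a sum of entries of $\sum_{n\ge0}H^n$. A sequence of $n$
syllables from $\sigma$ to $\sigma'$ is completed, by a fixed prefix and suffix,
to a word of $N$ with at least $n$ syllables. Only finitely many words of $N$
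have $h$ below any given bound. So the least exponent in $H^n$ tends to
infinity. Therefore $1-H$ is invertible over $\Q((z))$, hence over $\Q(z)$, and
$\sum H^n=(1-H)^{-1}$.
\end{proof}

\para{Facts about relative hyperbolicity}\label{facts}
Now let $G$ be hyperbolic relative to virtually abelian subgroups
$P_1,\dots,P_m$. The \emph{relative Cayley graph} of a finite generating set $X$
is the Cayley graph for $X\cup\bigcup P_i$. We use four published results.
\begin{enumerate}
\item[(R1)] There is a finite generating set $X$ with the following properties.
Each $X_i=X\cap P_i$ generates $P_i$. There is an automatic structure consisting
of geodesic words over $X$. There are $\lambda,\kappa$ such that replacing each
syllable of a geodesic word over $X$ by one edge gives a
$(\lambda,\kappa)$-quasigeodesic without backtracking in the relative Cayley
graph. See \cite[Lemma~5.3, Theorems~7.6 and~7.7]{AC}, collected in
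\cite[Proposition~3.2]{HR}; it is shown in \cite{AC} that virtually abelian
subgroups meet the hypotheses.
\item[(R2)] If two such quasigeodesics have the same endpoints, each vertex of
one is within bounded $d$-distance of a vertex of the other
\cite[Theorem~3.23]{Osin}.
\item[(R3)] Each vertex of a geodesic in the relative Cayley graph is within
bounded $d$-distance of any quasigeodesic in the ordinary Cayley graph with the
same endpoints. The bound depends only on the quasigeodesic constants
\cite[Lemma~8.8]{Hruska}.
\item[(R4)] For each $r_0$ there is an $r_1$ such that a geodesic over $A$ with
endpoints within $r_0$ of a coset $gP_i$ stays within $r_1$ of that coset
\cite[Lemma~4.15]{DS}.
\end{enumerate}
Take $X$, the $X_i$ and the $P_i$ as in (R1), and let $N$ be a geodesic
automatic structure over $X$ with uniqueness.

\begin{lemma}\label{exact}
For suitable $r$ and $r'$, we have $h(w)=|\ov w|$ for all $w\in N$.
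\end{lemma}
\begin{proof}
For a geodesic word $w=s_1\cdots s_n$ over $X$, put $g_j=\ov{s_1\cdots s_j}$. By
(R1)--(R3), there is a function $L$, independent of $w$, with the following
property. Any path over $A$ from $1$ to $\ov w$, of length at most
$|\ov w|+\mu$, passes within $L(\mu)$ of every $g_j$. Put $L_0=L(0)$ and
$L_1=L(2L_0)$.

Let $w\in N$, and let $\gamma$ be a geodesic over $A$ from $1$ to $\ov w$. Choose
vertices $y_j$ of $\gamma$ within $L_0$ of $g_j$, with $y_0=1$ and $y_n=\ov w$.
They may be out of order, so let $x_j$ be whichever of $y_0,\dots,y_j$ comes last
along $\gamma$, say $x_j=y_l$. Follow $\gamma$ to $y_j$, and then a geodesic to
$g_j$. Applying the property above to this path and the word $s_1\cdots s_j$, we
find that $g_l$ is within $L_1+L_0$ of a vertex $y$ of $\gamma$ no later than
$y_j$. As $y_j$ lies between $y$ and $y_l$, we get
$d(y_j,y_l)\le L_1+2L_0$. So $x_0=1,x_1,\dots,x_n=\ov w$ lie in order on
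$\gamma$, and $d(x_j,g_j)\le r_0=L_1+3L_0$.

Choose $r$ at least as large as $r_0$, the constant $r_1$ of (R4), and each
$|\ov x|$ with $x\in X$. Choose $r'\ge1$ so that, for each $i$, every $p\in P_i$
with $|p|\le2r+1$ is a product of at most $r'$ letters of $X_i$. Put
$b_j=g_j^{-1}x_j\in B$. We claim that
\[c(b_{j-1},s_j,b_j)\le d(x_{j-1},x_j).\]
If $I(s_j)$ is empty, this is an equality. Otherwise put $i=\min I(s_j)$. By
(R4), each vertex of $\gamma$ from $x_{j-1}$ to $x_j$ can be written as
$g_{j-1}pb$ with $p\in P_i$ and $b\in B$. List such expressions in order,
beginning with $(p,b)=(1,b_{j-1})$ and ending with $(\ov{s_j},b_j)$. If
$x_{j-1}=x_j$, this one vertex is listed twice. Consecutive entries $(p,b)$ and
$(p',b')$ satisfy $b\ov a=(p^{-1}p')b'$ for some $a\in A\cup\{\eps\}$, and
$|p^{-1}p'|\le2r+1$. So they give a path in the graph of \ref{data}, which
proves the claim. Summing over $j$ gives $h(w)\le|\ov w|$.
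\end{proof}

Lemmas~\ref{rational} and \ref{exact} together prove the following.

\begin{theorem}\label{relhyp}
From any finite presentation we can enumerate a list of rational minorants,
which includes the growth series of $(G,A)$ if $G$ is hyperbolic relative to
virtually abelian subgroups. In particular, such a group has rational growth
with respect to every finite inverse-closed generating set.
\end{theorem}

\section{The procedure and its correctness}

\para{A pass of the procedure}\label{pass}
Fix an enumeration of the pairs of words which are equal in $G$, and let $E_n$
consist of the first $n$ pairs. Let $U_k[n]$ be the set of pairs $u>v$ for which
there are words $\rho_0,\dots,\rho_{|u|}$ of length at most $k$, the first and
last empty, with
\[(\rho_{t-1}v_t,\ u_t\rho_t)\in E_n\qquad(1\le t\le|u|).\]
This is a regular subset of $U_k$. Only finitely many equations are relevant to
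a given $k$, so $U_k[n]=U_k$ for all large $n$. The $n$-th pass has three steps.
\begin{enumerate}
\item Let $k(n)$ be the least $k<n$ such that $E_n$ contains no pair of distinct
$U_k[n]$-irreducible words, or $n$ if there is no such $k$. Put
$\Rules[n]=U_{k(n)}[n]$.
\item Let $\Min[n]$ be the regular set of those $(u,v)\in U_n[n]$ for which $v$
and all proper subwords of $u$ are $\Rules[n]$-irreducible.
\item Run for $n$ steps each of the searches for minorants in \ref{easy},
Theorem~\ref{fftp} and Theorem~\ref{relhyp}. The \emph{test succeeds} if one of
the minorants found is equal to $F_{\Rules[n]}$.
\end{enumerate}
The procedure stops when the test succeeds. To discuss convergence, we regard
all the passes as defined in any case.

\begin{theorem}[Main theorem]\label{main}
Let $G$ be given by a finite presentation over an ordered inverse-closed
alphabet $A$.
\begin{enumerate}
\item[\rm(i)] The sequence $k(n)$ is eventually constant if and only if there is
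a regular complete set of rules. In that case $\Rules[n]=U_k$ for all large $n$,
where $k$ is least such that $U_k$ is complete.
\item[\rm(ii)] If the test succeeds at pass $n$, then $\Rules[n]$ is complete.
\item[\rm(iii)] If $(G,A)$ has the FFTP, then the test succeeds at some pass.
The same holds in each of the cases {\rm(b)}, {\rm(c)} and {\rm(d)} of the
Introduction, provided that there is a regular complete set of rules.
\item[\rm(iv)] If the set of minimal rules is regular, then it equals $\Min[n]$
for all large $n$. If also one of {\rm(a)--(d)} holds, then an algorithm outputs
an automaton for the minimal rules and halts.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose that there is a regular complete set. By Lemma~\ref{bounded} there
is a least $k$ with $U_k$ complete. For each $j<k$, two distinct
$U_j$-irreducible words are equal in $G$. They are $U_j[n]$-irreducible for all
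$n$, and the pair eventually lies in $E_n$. On the other hand $U_k[n]=U_k$ for
large $n$, and there is no such pair for $U_k$. So $k(n)=k$ for large $n$.
Conversely, if $k(n)=k$ for all large $n$, then no two distinct
$U_k$-irreducible words are equal in $G$. So $U_k$ is complete.

(ii) This is Lemma~\ref{count}.

(iii) In case (a) there is a regular complete set, by Lemma~\ref{sl}. So in each
case $\Rules[n]$ is eventually complete, and $F_{\Rules[n]}$ is then the growth
series. This series is eventually found in Step~3, by Theorem~\ref{fftp} in
case~(a), by Theorem~\ref{relhyp} in case~(b), and by \ref{easy} in cases (c)
and~(d).

(iv) The minimal rules form a complete set. If it is regular, then it lies in
some $U_j$, and hence in $U_n[n]$ for large $n$. By (i), the
$\Rules[n]$-irreducible words are eventually the normal forms. So $\Min[n]$ is
eventually the set of minimal rules.

In cases (a)--(d), wait until the test succeeds. We then know the regular
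language of normal forms. From it we obtain the regular language $W$ of words
which are not normal forms, although their proper subwords are. Repeat Step~2
for increasing $n$, using the known normal forms as the irreducible words. Stop
when every word of $W$ occurs as a left-hand side. This condition is decidable,
and it holds exactly when we have all the minimal rules.
\end{proof}

\section{Miscellaneous details}

\para{Stopping the original procedure}
Step~3 uses nothing about $\Rules[n]$ except that it is a regular set of rules.
It can therefore be added to each pass of the procedure of \cite{ES}. Under the
hypothesis of their main theorem, their set of rules is eventually complete. So,
in cases (a)--(d), the test stops that procedure too, and the last paragraph of
the proof above recognizes when all the minimal rules are present.

\para{Efficiency}
We have ignored running time, which is a main concern of \cite{ES}. The searches
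in Step~3 are exhaustive, the constants of Section~4 are large, and nothing here
has been implemented.

\para{What remains open}
One would like the test to succeed whenever there is a regular complete set of
rules, or at least whenever the minimal rules are regular. We have neither
proved this nor shown it to be impossible. By Lemma~\ref{count} and
Theorem~\ref{main}(i), stopping on a class of such presentations is equivalent
to enumerating rational minorants which, on that class, include the growth
series.

The proof in Section~4 does not extend as it stands. Condition (C2) requires a
slightly non-geodesic word to be close to a geodesic. A regular complete set of
rules may instead need unboundedly many length-preserving steps before it
shortens the word. There are regular complete sets without the FFTP \cite{AL},
although the example given there is virtually abelian and so falls under
case~(b).

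\begin{thebibliography}{99}

\bibitem{AC} Y.~Antol\'in and L.~Ciobanu, Finite generating sets of relatively
hyperbolic groups and applications to geodesic languages, \emph{Trans. Amer.
Math. Soc.} 368 (2016), 7965--8010.

\bibitem{AL} L.~Asencio-Mart\'in and P.~L\'opez-Larios, Groups with finitely
many shortlex cones, arXiv:2607.14036.

\bibitem{Benson} M.~Benson, Growth series of finite extensions of $\Z^n$ are
rational, \emph{Invent. Math.} 73 (1983), 251--269.

\bibitem{Cannon} J.~W. Cannon, The combinatorial structure of cocompact discrete
hyperbolic groups, \emph{Geom. Dedicata} 16 (1984), 123--148.

\bibitem{CE} L.~Ciobanu and A.~Evetts, Rational sets in virtually abelian
groups: languages and growth, arXiv:2205.05621.

\bibitem{DeClerk} A.~DeClerk, The falsification by fellow traveler property
implies geodesic autostackability, arXiv:2209.11912.

\bibitem{DS} C.~Dru\c{t}u and M.~Sapir, Tree-graded spaces and asymptotic cones
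of groups, \emph{Topology} 44 (2005), 959--1058.

\bibitem{EiSch} S.~Eilenberg and M.~P. Sch\"utzenberger, Rational sets in
commutative monoids, \emph{J. Algebra} 13 (1969), 173--191.

\bibitem{Elder} M.~J. Elder, Finiteness and the falsification by fellow traveler
property, \emph{Geom. Dedicata} 95 (2002), 103--113.

\bibitem{WPiG} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy,
M.~S. Paterson and W.~P. Thurston, \emph{Word Processing in Groups}, Jones and
Bartlett, 1992.

\bibitem{ES} D.~B.~A. Epstein and P.~J. Sanders, Knuth--Bendix for groups with
infinitely many rules, arXiv:math/0001035.

\bibitem{GS} S.~Ginsburg and E.~H. Spanier, Semigroups, Presburger formulas, and
languages, \emph{Pacific J. Math.} 16 (1966), 285--296.

\bibitem{Hayashi} C.~Hayashi, The word problem for groups with regular
relations: improvement of the Knuth--Bendix algorithm, \emph{Publ. Res. Inst.
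Math. Sci.} 28 (1992), 913--942.

\bibitem{HR} D.~Holt and S.~Rees, The compressed word problem in relatively
hyperbolic groups, arXiv:2005.13917.

\bibitem{Hruska} G.~C. Hruska, Relative hyperbolicity and relative
quasiconvexity for countable groups, \emph{Algebr. Geom. Topol.} 10 (2010),
1807--1856.

\bibitem{NS} W.~D. Neumann and M.~Shapiro, Automatic structures, rational
growth, and geometrically finite hyperbolic groups, \emph{Invent. Math.} 120
(1995), 259--287.

\bibitem{Osin} D.~V. Osin, Relatively hyperbolic groups: intrinsic geometry,
algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} 179
(2006), no.~843.

\bibitem{Parikh} R.~J. Parikh, On context-free languages, \emph{J. ACM} 13
(1966), 570--581.

\end{thebibliography}
\end{document}
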